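\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}

\title[central variational principle]{The Exact Range of the\\ Central Variational Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rios and Ozorio de Almeida proved a variational principle, on symmetric symplectic spaces, for paths closed by a geodesic chord with fixed center. We show that it holds for a torsion-free connection on a symplectic manifold if and only if the connection is symplectic and satisfies two identities in $R$ and $\nabla R$. It then holds for all times and all chords. In particular, the infinite sequence of conditions of Bieliavsky and Willaert for symplectic geodesic symmetries reduces to its first two terms, with no analyticity assumption. Both identities are needed in every dimension greater than two. We give compact nonsymmetric examples, and prove that on some closed symplectic manifolds the principle fails for every connection.
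\end{abstract}

\maketitle

\section{Introduction}

On a linear phase space, a canonical transformation can be described by attaching to each point $m$ a chord, centered on $m$, which joins a point to its image. The corresponding generating function is a real function on phase space, and is the classical counterpart of the Weyl symbol of a unitary operator \cite{Ma,Oz}. On a symmetric symplectic space $(M,\omega)$ the chords become geodesics, and the composition of such functions is governed by areas of geodesic triangles \cite{We,Se,RO}. In that setting Rios and Ozorio de Almeida \cite[Theorem 8.1]{RO} obtained the \emph{central variational principle}: the classical trajectories of a hamiltonian $h$ are the stationary points of
\[
-\int_0^t h(\nu(t'),t')\,dt'+\int_\Sigma\omega ,
\]
where $\Sigma$ is bounded by the path $\nu$ and a geodesic chord, and only the time $t$ and the center $m$ of the chord are fixed. The stationary value generates the flow.

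This statement makes sense for any connection, so one may ask how much of the symmetry is needed. Karasev \cite{K1,K2} extended the generating functions, their area formulas and their composition law to all symplectic manifolds, near the diagonal, by replacing the geodesics with other curves. If the geodesics are kept, one is led to the connections whose local geodesic symmetries preserve $\omega$. For the Levi-Civita connection of an almost hermitian manifold this forces local symmetry, by a theorem of Sekigawa and Vanhecke \cite{SV}. In general it does not. Bieliavsky and Willaert \cite{BW}, whose work is the closest to ours, call such connections \emph{of S-type} and show that they include those of Ricci type. They derive an infinite sequence (Q3), (Q5), (Q7), \dots\ of necessary conditions, involving covariant derivatives of the curvature of unbounded order, and prove that the whole sequence is sufficient for analytic connections. This parallels the sequence found by D'Atri and Nickerson \cite{DN} for volume-preserving symmetries.

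Here we determine exactly when the principle holds. Let $R$ be the curvature of a torsion-free connection $\nabla$. For a tangent vector $X$, define $W=W_X$ by $\omega(W,y)=\omega(R(X,y)X,X)$. We prove (Theorem \ref{main}) that \emph{the central variational principle holds if and only if $\nabla\omega=0$ and, for all $X$ and $y$,}
\begin{align}
\omega\big((\nabla_XR)(X,y)X,\,X\big)&=0, \tag{C1}\label{C1}\\
(\nabla_XR)(W,X)X&=0. \tag{C2}\label{C2}
\end{align}
Both identities are trivial when $\nabla R=0$. They are contained in the pair (Q3), (Q5), which therefore implies all the other conditions of \cite{BW}, in every dimension. We assume neither completeness nor analyticity. The conclusion holds for chords of any length, on caustics, and for circuits which do not bound.

We begin, in \S2, with a one-form on the space of chords, and show in \S3 that \eqref{C1} and \eqref{C2} are necessary for it to be a central potential. The main step is in \S4, where these two identities are shown to make an infinite family of vectors parallel along each geodesic. This gives the central equation in closed form (\S5), the variational principle (\S6) and the law of composition (\S7). In \S8 we show that neither identity can be omitted, and that the class they define contains compact nonsymmetric spaces. Finally, in \S9 we show that the conditions cannot always be met by a good choice of connection. Some linear algebra is left to the Appendix.

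\section{The Central Potential}

Throughout, $(M,\omega)$ is a symplectic manifold of dimension $2n$, $\nabla$ is a torsion-free connection, and all data are smooth. We do not yet assume $\nabla\omega=0$.

For $\tau=(m,X)\in TM$, let $\rho=\rho_\tau$ be the geodesic with $\rho(0)=m$ and $\dot\rho(0)=X$. Let $\D\subset TM$ be the open set on which $\rho_\tau$ is defined on $[-1,1]$. We call $\tau\in\D$ a \emph{chord}, with \emph{center} $P_0(\tau)=m$ and endpoints $P_\pm(\tau)=\rho_\tau(\pm1)$. A tangent vector to $\D$ at $\tau$ is a Jacobi field $J$ along $\rho_\tau$. It is vertical, that is, it keeps the center fixed, when $J(0)=0$.

\begin{definition}
The {\bf chord potential} is the one-form on $\D$ given by
\begin{equation}\label{Z}
Z(J)=\int_{-1}^1\omega\big(\dot\rho(s),J(s)\big)\,ds .
\end{equation}
It is {\bf central} at $\tau$ if it vanishes on the vertical vectors at $\tau$.
\end{definition}

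Cartan's homotopy formula, applied to the map $(s,\tau)\mapsto\rho_\tau(s)$, gives
\begin{equation}\label{dZ}
dZ=P_+^*\omega-P_-^*\omega .
\end{equation}
Thus $Z$ is a potential for the two-form of the double phase space, pulled back to $\D$. When it is central, it is a central potential in the sense of \cite[Definition 4.1]{RO}.

\begin{lemma}\label{odd}
If $Z$ is central near the zero section, then $\nabla$ is of S-type. If $\nabla$ is of S-type, then $\omega(\dot\rho,J)$ is an odd function near $s=0$, for every geodesic $\rho$ and every Jacobi field with $J(0)=0$.
\end{lemma}

\begin{proof}
If $Z$ vanishes on a small ball in $T_mM$, then so does $dZ$. By \eqref{dZ}, the maps $X\mapsto\exp_m(X)$ and $X\mapsto\exp_m(-X)$ pull $\omega$ back to the same form, so the geodesic symmetry at $m$ preserves $\omega$. For the second statement, the symmetry at $\rho(0)$ carries $\dot\rho(s)$ to $-\dot\rho(-s)$, and $J(s)$ to $J(-s)$.
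\end{proof}

\section{Two Curvature Identities}

By a \emph{field} we mean a tensor field on $M$ with a variable vector $X$ inserted in some of its arguments. We write $\nabla_yF$ for the covariant derivative of the underlying tensor field, and $\partial_yF$ for the derivative with respect to $X$ in the direction $y$. These two derivations commute. If a field is used as a direction, it is substituted after differentiating. The field $F'=\nabla_XF$ is the derivative of $F$ along the geodesic with velocity $X$, and
\begin{equation}\label{comm}
\partial_y(F')=(\partial_yF)'+\nabla_yF .
\end{equation}
We call $F$ \emph{parallel} if $F'=0$.

With $R(y,z)=[\nabla_y,\nabla_z]-\nabla_{[y,z]}$, the Jacobi equation is $J''=-AJ$, where $Ay=R(y,X)X$. Denote the symplectic adjoint by $\omega(L^*y,z)=\omega(y,Lz)$, and put
\[
B=A^*,\qquad W=BX,\qquad T=A+3B,\qquad\text{so that}\quad T^*=3A+B .
\]
This $W$ is the vector of the Introduction. When $\nabla\omega=0$, conditions \eqref{C1} and \eqref{C2} read
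\[
W'=0,\qquad A'W=0 .
\]
In that case $R(y,z,u,w)=\omega(R(y,z)u,w)$ is symmetric in $u,w$. We write $N(v;y,z,u,w)=(\nabla_vR)(y,z,u,w)$.

\begin{lemma}\label{basic}
Let $\nabla\omega=0$. Then
\begin{equation}\label{T}
\omega((A+B)y,z)=R(y,z,X,X),\qquad \partial_yW=Ty .
\end{equation}
If \eqref{C1} holds as well, then
\begin{equation}\label{skew}
B'=-A',\qquad \nabla_yW=2A'y ,
\end{equation}
and the endomorphism $Ey:=TAy-R(y,X)W$ satisfies
\begin{equation}\label{E}
E=2A'' .
\end{equation}
\end{lemma}

\begin{proof}
The first Bianchi identity gives
\[
\omega((A+B)y,z)=R(y,X,z,X)+R(X,z,y,X)=R(y,z,X,X).
\]
Differentiating $\omega(W,z)=R(X,z,X,X)$, we get
\[
\omega(\partial_yW,z)=R(y,z,X,X)+2R(X,z,X,y)=\omega((A+B)y,z)+2\omega(By,z).
\]
This proves \eqref{T}. If $W'=0$, then \eqref{comm} gives $\nabla_yW=-T'y$. Hence
\[
\omega(\nabla_yW,z)-\omega(\nabla_zW,y)=-\omega((T+T^*)'y,z)=-4\,\omega((A+B)'y,z).
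\]
By the second Bianchi identity, the left side is also
\[
N(y;X,z,X,X)-N(z;X,y,X,X)=N(X;y,z,X,X)=\omega((A+B)'y,z).
\]
So $(A+B)'=0$ and $T'=-2A'$, which is \eqref{skew}. Finally, the Ricci identity for the tensor field underlying $W$ reads
\[
\nabla^2_{y,X}W-\nabla^2_{X,y}W=R(y,X)W-\partial_{Ay}W .
\]
Here $\nabla^2_{y,X}W=\nabla_y(W')=0$, and $\nabla^2_{X,y}W=2A''y$ by \eqref{skew}.
\end{proof}

In particular, under \eqref{C1} the form $\omega(A'y,z)$ is symmetric in $y,z$, and so are all its derivatives.

The next statement is the beginning of the Jacobi field expansion of \cite{BW}. We include its short proof.

\begin{proposition}\label{necessary}
A connection of S-type satisfies $\nabla\omega=0$, \eqref{C1} and \eqref{C2}.
\end{proposition}

\begin{proof}
Let $J(0)=0$ and $J'(0)=y$, so that $J''(0)=0$. By Lemma \ref{odd}, the even derivatives of $\phi=\omega(\dot\rho,J)$ vanish at $0$. First, $\phi''(0)=2(\nabla_X\omega)(X,y)$. Thus $\nabla\omega$ is alternating, hence a multiple of $d\omega$, hence zero. Now, for any parallel vector field $U$,
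\begin{equation}\label{shift}
\omega(U,J)''=-\omega(BU,J).
\end{equation}
Taking $U=X$, we get $\phi^{(4)}(0)=-2\omega(W',y)$, so that $W'=0$ identically. Taking next $U=W$, we get
\[
\phi^{(6)}(0)=2\omega((BW)',y)=-2\omega(A'W,y). \qedhere
\]
\end{proof}

If we continued in this way, we would find that every $B^kX$ must be parallel. We now show that these further conditions are automatic.

\section{Propagation along Geodesics}

In this section we assume $\nabla\omega=0$, \eqref{C1} and \eqref{C2}. Let $K(\cdot,\cdot,\cdot\,;\cdot,\cdot)$ be the tensor, symmetric in each of its two groups of arguments, defined by $K(X,X,X;v,z)=\omega(A'v,z)$. We abbreviate
\[
[u|v,z]=3K(X,X,u;v,z)=\omega((\partial_uA')v,z),
\]
which is symmetric in $v,z$. The whole of $\nabla R$ can be expressed through $K$:

\begin{lemma}\label{linear}
The following identities hold:
\begin{gather}
K(u,v,w;y,z)+K(v,w,y;u,z)+K(w,y,u;v,z)+K(y,u,v;w,z)=0, \label{K0}\\
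N(v;y,z,u,w)=\tfrac32\big(K(u,w,y;v,z)-K(u,w,z;v,y)\big), \label{NK}\\
N(X;u,X,v,z)=\tfrac12[u|v,z]+\tfrac34[v|u,z]+\tfrac34[z|u,v], \label{NX}\\
\omega((\nabla_vA)u,z)=-\tfrac14[u|v,z]-\tfrac34[z|u,v], \label{DA}\\
\omega((\nabla_vB)u,z)=\tfrac34[u|v,z]+\tfrac14[z|u,v]. \label{DB}
\end{gather}
\end{lemma}

The proof is in the Appendix. We shall also use the following remark. If a vector field $V$ satisfies $A'V=0$ identically, then applying $\partial_y$ gives
\begin{equation}\label{V1}
[y|V,z]=-\omega(A'\partial_yV,z)=-\omega(A'z,\partial_yV).
\end{equation}
Therefore, for any two vector fields,
\begin{equation}\label{V2}
A'U=A'V=0\quad\Longrightarrow\quad[\,\cdot\,|U,V]=0 .
\end{equation}

\begin{definition}
A vector field $U$ is {\bf inert} if $U'=0$ and $A'U=0$.
\end{definition}

The inert fields form a vector space, which contains $W$ by hypothesis. If $U$ is inert, then $A''U=A'''U=0$, and both $AU$ and $BU$ are parallel. The obstruction to their being inert is a single covector:

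\begin{lemma}\label{step1}
If $U$ is inert, then $[z|U,W]=0$ for all $z$, and
\begin{equation}\label{S1}
A'BU=-3A'AU,\qquad [U|W,z]=-[W|U,z]=8\,\omega(A'AU,z).
\end{equation}
In particular, $AU$ and $BU$ are inert if $[U|W,\cdot\,]=0$.
\end{lemma}

\begin{proof}
The first claim is \eqref{V2}. Fix $z$ and put
\[
a=\omega(A'AU,z),\quad b=\omega(A'BU,z),\quad k=[U|W,z],\quad l=[W|U,z].
\]
By \eqref{V1} with $V=W$ and $y=U$, and by \eqref{T},
\begin{equation}\label{e1}
k=-\omega(A'TU,z)=-a-3b .
\end{equation}
Since $T'=-2A'$ and $W'=0$, the definition of $E$ gives
\[
\omega(E'y,w)=-2\omega(A'Ay,w)+\omega(A'y,T^*w)-N(X;y,X,W,w).
\]
By \eqref{E}, this form equals $2\omega(A'''y,w)$. So it is symmetric, and it vanishes when one argument is $U$. Taking $(y,w)=(U,z)$, then $(y,w)=(z,U)$, and using \eqref{NX}, we find
\[
-2a=\tfrac12k+\tfrac34l,\qquad 3a+b=\tfrac34(k+l).
\]
Subtracting gives $5a+b=k/4$. With \eqref{e1} this yields $b=-3a$, and then $k=8a$ and $l=-k$.
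\end{proof}

We can now set up an induction. Let $\I$ be the vector space of inert fields $U$ such that
\[
[U|W,\cdot\,]=0\qquad\text{and}\qquad\nabla_WU=0 .
\]

\begin{lemma}\label{step2}
The space $\I$ contains $W$, and is invariant under $A$ and $B$.
\end{lemma}

\begin{proof}
Taking $U=W$ in \eqref{S1} gives $[W|W,\cdot\,]=0$, and $\nabla_WW=2A'W=0$ by \eqref{skew}. So $W\in\I$, and $TW$ is inert by Lemma \ref{step1}.

Let $U\in\I$. By the same lemma, $AU$, $BU$, $TU$ and $T^*U$ are inert. For any inert $V$, formulas \eqref{DA}, \eqref{DB} and \eqref{V2} give
\begin{equation}\label{DW}
\omega((\nabla_WA)V,z)=-\tfrac14[V|W,z],\qquad \omega((\nabla_WB)V,z)=\tfrac34[V|W,z].
\end{equation}
With $V=U$ we get $(\nabla_WA)U=(\nabla_WB)U=0$, and so $\nabla_W(AU)=\nabla_W(BU)=0$. It remains to prove that $[AU|W,\cdot\,]=[BU|W,\cdot\,]=0$.

We first claim that
\begin{equation}\label{two}
N(W;U,X,W,z)=N(W;z,X,W,U)=0 .
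\end{equation}
Apply $\partial_U$ to the identities $[z|W,W]=0$ and $[W|W,z]=0$, and apply $\partial_W$ to $[z|U,W]=0$. This gives
\begin{align*}
6K(X,U,z;W,W)&=-2[z|TU,W],\\
6K(X,U,W;W,z)&=-[TU|W,z]-[W|TU,z],\\
6K(X,W,z;U,W)&=-[z|\partial_WU,W]-[z|U,TW].
\end{align*}
The first two right sides vanish by Lemma \ref{step1}, applied to $TU$. For the third, \eqref{V1} and \eqref{S1} give $\omega(A'\partial_WU,z)=-[W|U,z]=0$. Thus $A'$ annihilates $\partial_WU$, as well as $W$, $U$ and $TW$, and both terms vanish by \eqref{V2}. Then \eqref{K0} gives $K(W,U,z;X,W)=0$ as well. By \eqref{NK}, the two quantities in \eqref{two} are combinations of these four values of $K$. This proves the claim.

Now apply $\nabla_W$ to $E$. As $\nabla_WW=0$,
\[
\omega((\nabla_WE)y,w)=\omega((\nabla_WT)Ay,w)+\omega(T(\nabla_WA)y,w)-N(W;y,X,W,w).
\]
By \eqref{E} this form is symmetric. It vanishes when one argument is $U$, because $\nabla_WU=0$ gives
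\[
(\nabla_WE)U=2\nabla_W(A''U)=0 .
\]
Take $(y,w)=(U,z)$. The last two terms vanish, and \eqref{DW} with $V=AU$ leaves
\[
0=\omega\big((\nabla_WA+3\nabla_WB)AU,z\big)=2\,[AU|W,z].
\]
Take $(y,w)=(z,U)$. The first term is $\omega(Az,(\nabla_WT^*)U)=0$ and the third vanishes. Then \eqref{DW} with $V=T^*U$ leaves
\[
0=\omega\big(z,(\nabla_WB)T^*U\big)=-\tfrac34\,[\,3AU+BU\,|W,z].
\]
These two equations complete the proof.
\end{proof}

Since $B^kX=B^{k-1}W\in\I$ for $k\ge1$, we have obtained:

\begin{proposition}\label{parallel}
If $\nabla\omega=0$ and \eqref{C1}, \eqref{C2} hold, then $B^kX$ is parallel for every $k\ge0$.
\end{proposition}

\section{The Central Equation}

The chord potential can now be computed. Define a fiber-preserving map $\zeta:TM\to T^*M$ by
\begin{equation}\label{zeta}
\zeta(m,X)=2\,\omega\Big(\frac{\sin\sqrt B}{\sqrt B}\,X,\ \cdot\ \Big)
=2\sum_{k\ge0}\frac{(-1)^k}{(2k+1)!}\,\omega(B^kX,\cdot\,).
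\end{equation}
It involves only the curvature at $m$.

\begin{proposition}\label{central}
If $\nabla\omega=0$ and \eqref{C1}, \eqref{C2} hold, then $Z$ is central on the whole of $\D$, and $Z(J)=\zeta(\tau)(J(0))$ for every Jacobi field $J$ along $\rho_\tau$.
\end{proposition}

\begin{proof}
Let $\phi=\omega(\dot\rho,J)$. By Proposition \ref{parallel} and \eqref{shift},
\[
\phi^{(2k)}=(-1)^k\omega(B^kX,J)
\]
along the whole chord. By the Cayley--Hamilton theorem, $B^{2n}X$ is a linear combination of $X,\dots,B^{2n-1}X$ at $s=0$. These vectors are parallel, so the same relation holds for all $s$. Hence $\phi$ solves a linear differential equation with constant coefficients, and is the sum of its Taylor series on $[-1,1]$. When we integrate, the odd terms drop out and the even terms give \eqref{zeta}.
\end{proof}

\begin{definition}
Under these conditions, a local {\bf central action} for a canonical transformation $\alpha$ is a function $f$ on an open subset of $M$, together with a section $F$ of $\D$ over that subset, such that $P_+\circ F=\alpha\circ P_-\circ F$ and the {\bf central equation} $df=\zeta\circ F$ holds.
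\end{definition}

By Proposition \ref{central} the central equation says that $df=F^*Z$, as in \cite[\S4]{RO}.

\medskip\noindent{\it Examples:} On a flat space $\zeta=2\omega(X,\cdot)$. On a surface, $A+B=r\cdot\mathrm{id}$, where $r=\operatorname{tr}A=\mathrm{Ric}(X,X)$. Since $AX=0$, we get $W=rX$ and
\[
\zeta=2\,\frac{\sin\sqrt r}{\sqrt r}\;\omega(X,\cdot\,).
\]
The values $r=\pm|X|^2$ give the potentials of the sphere and the hyperbolic plane found in \cite[\S3]{RO}. For general symmetric spaces, compare \v Severa's description by the moment map \cite{Se}.

\section{The Central Variational Principle}

Let $h$ be a function on $M\times\R$. Its hamiltonian field is defined by $\omega(v_h,\cdot)=-dh$ at each time, and its flow from time $0$ is denoted by $\alpha_t$.

\begin{definition}
A {\bf centered path} is a pair $(\nu,\tau)$, where $\tau\in\D$ and $\nu:[0,t]\to M$ is a path from $P_-(\tau)$ to $P_+(\tau)$, with $t>0$. Its {\bf circuit} is $\nu$ followed by the reversed chord. If the circuit bounds a chain $\Sigma$, its {\bf action} is
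\[
\A(\nu,\tau)=-\int_0^th(\nu(t'),t')\,dt'+\int_\Sigma\omega .
\]
The path is {\bf stationary} if $\delta\A=0$ for all variations through centered paths which fix $t$ and $m=P_0(\tau)$.
\end{definition}

In a variation, $\Sigma$ is continued by adding the cylinder swept out by the circuit. Only this cylinder enters $\delta\A$. So stationarity makes sense even if the circuit does not bound, and $\A$ is then defined locally, up to a constant.

\begin{theorem}\label{main}
Let $\nabla$ be a torsion-free connection on a symplectic manifold $(M,\omega)$. The following are equivalent.
\begin{enumerate}
\item[(a)] The {\bf Central Variational Principle} holds: for every hamiltonian $h$, a centered path $(\nu,\tau)$ is stationary if and only if $\nu$ is a classical trajectory of $h$.
\item[(b)] There is a neighborhood $\mathcal U$ of the zero section such that, for every autonomous $h$ of compact support, each centered trajectory with chord in $\mathcal U$ and contractible circuit is stationary.
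\item[(c)] The local geodesic symmetries preserve $\omega$.
\item[(d)] $\nabla\omega=0$, and the curvature satisfies \eqref{C1} and \eqref{C2}.
\end{enumerate}
When they hold, the value $\Psi$ of the action along any smooth family of stationary paths, with $m$ and $t$ now free, satisfies
\begin{equation}\label{dPsi}
\delta\Psi=\zeta(\tau)(\delta m)-h(P_+(\tau),t)\,\delta t .
\end{equation}
\end{theorem}

\begin{proof}
Consider an arbitrary variation of a centered path, and let $J$ be the Jacobi field of the variation of its chord. The cylinder swept out by the circuit contributes
\[
\int_0^t\omega(\delta\nu,\dot\nu)\,dt'-\int_{-1}^1\omega(J,\dot\rho)\,ds .
\]
This also holds when $t$ varies, since a reparametrization changes $\delta\nu$ by a multiple of $\dot\nu$. As $dh(\delta\nu)=\omega(\delta\nu,v_h)$, we get
\begin{equation}\label{variation}
\delta\A=\int_0^t\omega(\delta\nu,\dot\nu-v_h)\,dt'+Z(J)-h(\nu(t),t)\,\delta t .
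\end{equation}
Fix $m$ and $t$. Variations supported in the interior of $[0,t]$ show that a stationary path is a trajectory. Moreover, every vertical $J$ occurs in some variation, since the motion of the two endpoints can be extended along $\nu$. Therefore
\begin{equation}\label{criterion}
(\nu,\tau)\text{ is stationary}\iff \dot\nu=v_h\ \text{ and }\ Z\text{ is central at }\tau .
\end{equation}

If (d) holds, then Proposition \ref{central} and \eqref{criterion} give (a), and \eqref{variation} becomes \eqref{dPsi}. Clearly (a) implies (b).

Assume (b). Shrink $\mathcal U$ so that its nonconstant chords are embedded arcs, and let $\tau\in\mathcal U$ be one of them. Put $\nu(t')=\rho_\tau(2t'-1)$ for $0\le t'\le1$. The covector $-\omega(\dot\nu,\cdot)$ annihilates $\dot\nu$. Hence there is a function $h$ of compact support, vanishing on the arc, which has this covector as its differential along the arc. Then $\nu$ is a trajectory of $h$. Its circuit goes along the arc and back, so it is contractible. By \eqref{criterion}, $Z$ is central at $\tau$. As $Z=0$ at constant chords, Lemma \ref{odd} gives (c).

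Finally, (c) implies (d) by Proposition \ref{necessary}.
\end{proof}

Suppose that the conditions hold, and that a family of stationary paths is parametrized by $(m,t)$ in an open set. Then \eqref{dPsi} says that $\Psi(\cdot,t)$ is a central action for $\alpha_t$, and that it obeys the central Hamilton--Jacobi equation
\[
\partial\Psi/\partial t+h(P_+(\tau),t)=0,\qquad \zeta(\tau)=d_m\Psi .
\]
Conversely, let $(f,F)$ be a central action for $\alpha_t$. The trajectories starting at $P_-(F(m))$, closed by the chords $F(m)$, are stationary by (a). By \eqref{dPsi}, $f$ agrees locally with their action, up to a constant. For $\nabla R=0$ we thus recover Theorem 8.1 of \cite{RO}. Note that (a) and \eqref{dPsi} remain valid on caustics, where no central action exists.

\section{Composition of Central Actions}

The polygonal law of \cite[\S\S6--7]{RO} extends to the same class of spaces. A \emph{polygon} consists of chords $\tau_1,\dots,\tau_r$, each starting where the previous one ends, and a closing chord $\tau$ from $P_-(\tau_1)$ to $P_+(\tau_r)$. Let $m_1,\dots,m_r,m$ be their centers. Let $\Delta$ be the symplectic area of the circuit formed by the $\tau_i$ and the reverse of $\tau$, understood as in \S6.

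\begin{corollary}
Assume the conditions of Theorem \ref{main}. Then $\Delta$ is constant along smooth paths of polygons with fixed centers. Let $(f_i,F_i)$ be central actions for transformations $\alpha^{(i)}$, and put
\[
G=f_1(m_1)+\dots+f_r(m_r)+\Delta .
\]
The polygons with $\tau_i=F_i(m_i)$ for all $i$ are stationary for $G$ when $m$ is fixed. Along any family of them parametrized by $m$, the function $G$ is a central action for $\alpha^{(r)}\circ\dots\circ\alpha^{(1)}$.

Conversely, at a stationary polygon where the $m_i$ can be varied independently with $m$ fixed, we have $\zeta(\tau_i)=\zeta(F_i(m_i))$. Thus $\tau_i=F_i(m_i)$, if both chords lie in a set on which $\zeta$ is injective.
\end{corollary}

\begin{proof}
Computing the swept area as in \eqref{variation}, and using Proposition \ref{central}, we get
\[
\delta\Delta=\zeta(\tau)(\delta m)-\sum_i\zeta(\tau_i)(\delta m_i).
\]
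Hence $\delta G=\zeta(\tau)(\delta m)+\sum_i\big(\zeta(F_i(m_i))-\zeta(\tau_i)\big)(\delta m_i)$. All the statements follow from these two formulas.
\end{proof}

\section{Sharpness and Examples}

On a surface, $W$ is a multiple of $X$ and $A'X=0$, so \eqref{C2} always holds. Condition \eqref{C1} becomes $(\nabla_X\mathrm{Ric})(X,X)=0$, which defines the \emph{preferred} connections of Bourgeois and Cahen \cite{BC}. Thus the principle holds on a surface exactly for the preferred connections. That the analytic ones are of S-type was shown in \cite{BW}.

For higher dimensions we use the following family. On $T^*\R^n$, take $\omega=\sum dp_i\wedge dq_i$. Let $D$ be the flat connection, $e_{q_i},e_{p_i}$ the coordinate fields, and $L$ the span of the $e_{p_i}$. We write $\dot q_i=dq_i(X)$. Let $\gamma$ be a symmetric $3$-tensor field which vanishes when one argument is in $L$. Define a symplectic connection by
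\[
\nabla=D+\Gamma,\qquad\omega(\Gamma(y,z),u)=\gamma(y,z,u).
\]
The tensor $\Gamma$ has values in $L$ and vanishes on $L$. So the $e_{p_i}$ are parallel, the $q_i$ are affine functions along geodesics, and
\begin{equation}\label{Rgamma}
R(y,z,u,w)=(D_y\gamma)(z,u,w)-(D_z\gamma)(y,u,w).
\end{equation}

\begin{proposition}
In every dimension $2n\ge4$, neither of \eqref{C1} and \eqref{C2} implies the other for symplectic connections.
\end{proposition}

\begin{proof}
Taking products with flat spaces, it suffices to give examples of dimension at most four. For $n=1$ and $\gamma(X,X,X)=qp\,\dot q^3$, we find $\omega(W,e_p)=-q\dot q^3$. This is not constant along geodesics, so \eqref{C1} fails, while \eqref{C2} holds.

For $n=2$, take
\[
\gamma(X,X,X)=\big(p_2-\tfrac12q_2^2\big)\dot q_1^3+3q_1q_2\,\dot q_1^2\dot q_2 .
\]
From $\omega(W,z)=R(X,z,X,X)$ and \eqref{Rgamma} we get $\omega(W,X)=0$ and
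\[
\omega(W,e_{p_1})=0,\qquad\omega(W,e_{p_2})=-\dot q_1^3,\qquad
\omega(W,e_{q_2})=2\dot q_1^2(q_2\dot q_1-q_1\dot q_2).
\]
These four functions are constant along geodesics. The fields $X,e_{p_1},e_{p_2}$ are parallel, and $\nabla_Xe_{q_2}$ is a multiple of $e_{p_1}$. Hence $W'$ is $\omega$-orthogonal to $X,e_{p_1},e_{p_2},e_{q_2}$. These vectors form a basis when $\dot q_1\ne0$, so \eqref{C1} holds everywhere by continuity.

On the other hand, $dq_1(W)=0$ and $dq_2(W)=\dot q_1^3$. From $\omega(BW,z)=R(X,z,X,W)$ we then get
\[
\omega(BW,e_{p_1})=0,\qquad\omega(BW,e_{q_2})=-q_1\dot q_1^5 .
\]
Thus $\omega(A'W,e_{q_2})=-\omega((BW)',e_{q_2})=\dot q_1^6$, and \eqref{C2} fails.
\end{proof}

\begin{proposition}
In every dimension $2n\ge6$ there is a closed symplectic manifold with a complete connection which satisfies the central variational principle, is nowhere locally symmetric, and is not of Ricci type.
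\end{proposition}

\begin{proof}
Suppose that $\gamma$ depends only on $q$ and is a Killing tensor, that is, $(D_X\gamma)(X,X,X)=0$. The geodesic equation is solved by quadratures, so $\nabla$ is complete. Polarizing the Killing equation gives $3(D_X\gamma)(z,X,X)=-(D_z\gamma)(X,X,X)$, and so
\[
\omega(W,z)=-\tfrac43(D_z\gamma)(X,X,X).
\]
On tensors pulled back from $\R^n$, the derivatives $\nabla$ and $D$ agree. Since $D_z\gamma$ is again a Killing tensor for constant $z$, we get $W'=0$. The tensor $R$ vanishes when any argument is in $L$, and $W\in L$. Hence $BW=0$, and \eqref{C2} holds. The maps $y\mapsto R(y,z)u$ have values in $L$ and vanish on $L$, so the Ricci tensor is zero. A connection of Ricci type with zero Ricci tensor is flat, so it is enough to find an example with $\nabla R\neq0$ everywhere.

Take $n=3$ and $\gamma=\beta^3$, where $\beta=dq_3+q_1dq_2-q_2dq_1$. As $\beta(X)$ is constant along straight lines, $\gamma$ is a Killing tensor. For $z=e_{q_1}$,
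\[
N(z;X,z,X,X)=-\tfrac43(D_z^2\gamma)(X,X,X)=-8\,\beta(X)\,\dot q_2^2 ,
\]
so $\nabla R$ vanishes at no point. The form $\beta$ is invariant under the affine maps
\[
(q_1,q_2,q_3)\mapsto(q_1+a,\ q_2+b,\ q_3+c+bq_1-aq_2),\qquad a,b,c\in\mathbb Z .
\]
These form a group acting freely and properly on $\R^3$, with compact quotient and with linear parts in $SL(3,\mathbb Z)$. Their cotangent lifts and the integer translations in $p$ generate a group which preserves $\omega$ and $\nabla$. It acts freely and properly on $T^*\R^3$, with compact quotient. This is the example in dimension six. Products with flat tori give the others.
\end{proof}

\section{An Obstruction}

Every symplectic manifold has an infinite-dimensional space of symplectic connections, so one might hope that some of them always satisfy the principle. This is not so. The reason is that \eqref{C1} is an equation of finite type, as one sees by the classical prolongation argument for Killing tensors.

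\begin{lemma}\label{finite}
If $\nabla\omega=0$ and \eqref{C1} holds, then $\nabla^3R$ is given by a bilinear expression in $R$ and $\nabla R$ which depends only on $n$.
\end{lemma}

\begin{proof}
By the Ricci identities, $\nabla^3R$ differs by such an expression from its symmetrization in the three directions of differentiation. For fixed $y,z$, the symmetrization is encoded by the polynomial
\[
g(u,X)=(\nabla^3_{u,u,u}R)(y,z,X,X),
\]
of bidegree $(3,2)$. By \eqref{T} and \eqref{skew}, $N(X;y,z,X,X)=0$. Differentiating twice gives $(\nabla^3_{u,u,X}R)(y,z,X,X)=0$. Hence $\mathsf eg$ is a bilinear expression of the stated kind, where $\mathsf e=\sum X^i\,\partial/\partial u^i$.

It remains to see that $\mathsf e$ is injective in bidegree $(3,2)$. For the standard inner product on polynomials, its adjoint is $\mathsf f=\sum u^i\,\partial/\partial X^i$, and $[\mathsf f,\mathsf e]g=(3-2)g$. Therefore $\|\mathsf eg\|^2=\|\mathsf fg\|^2+\|g\|^2$.
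\end{proof}

Let $d_n=(2n)^4+(2n)^5+(2n)^6$, and let $j\in\R^{d_n}$ denote the components of $(R,\nabla R,\nabla^2R)$ in a symplectic frame. If the frame is parallel along a curve, whose velocity has components $c$, then Lemma \ref{finite} gives
\begin{equation}\label{ode}
dj/dt=\mathcal F(j)\,c ,
\end{equation}
with a polynomial $\mathcal F$ depending only on $n$.

\begin{theorem}
Let $M$ be a closed simply connected manifold of dimension $2n$. Consider the symplectic forms on $M$ for which some torsion-free connection satisfies the central variational principle. Their classes form a subset of $H^2(M;\R)$ of Hausdorff dimension at most $d_n$.

Consequently, for every $n\ge2$ there is a closed symplectic manifold of dimension $2n$ on which the principle fails for every torsion-free connection.
\end{theorem}

\begin{proof}
Fix $m_0\in M$. Let $\mathcal S$ be the set of triples $\xi=(\omega,\nabla,e)$, where $\nabla$ is a symplectic connection for $\omega$ satisfying \eqref{C1} and $e$ is a symplectic frame at $m_0$. With the $C^\infty$ topology, $\mathcal S$ is a separable metric space. Let $j(\xi)$ be the value of $j$ in the frame $e$. We claim that each $\xi_0\in\mathcal S$ has a neighborhood on which
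\begin{equation}\label{lip}
\big|[\omega]-[\omega_0]\big|\le C\,|j(\xi)-j(\xi_0)| ,
\end{equation}
for some constant $C$ and a fixed norm on $H^2(M;\R)$.

By the Hurewicz theorem, it is enough to estimate the period on one smooth map $\sigma:[0,1]^2\to M$ sending the boundary to $m_0$. Transport $e_0$ by $\nabla_0$ along the curves $t\mapsto\sigma(s,t)$, and let $c(s,t)$ be the components of $\partial_t\sigma$ in this frame. For $\xi$ near $\xi_0$, let $t\mapsto\sigma_\xi(s,t)$ be the curve from $m_0$ whose velocity has the same components $c$ in the $\nabla$-parallel transport of $e$. By continuous dependence of solutions of differential equations, $\sigma_\xi$ and its frames are defined on the square, and are close to those of $\sigma$. The map $\sigma_\xi$ sends the three sides $t=0$, $s=0$ and $s=1$ to $m_0$.

In these frames, let $Y$ be the components of $\partial_s\sigma_\xi$, and let $\Lambda$ be the connection matrix in the direction $s$. The structure equations and \eqref{ode} give
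\[
\partial_tj=\mathcal F(j)c,\qquad\partial_tY=\partial_sc+\Lambda c,\qquad\partial_t\Lambda=R(c,Y),
\]
with $(j,Y,\Lambda)=(j(\xi),0,0)$ at $t=0$. Here $R$ is read off from $j$, so $\xi$ enters only through the initial value. Put $\varepsilon=|j(\xi)-j(\xi_0)|$. Then $Y$ differs by $O(\varepsilon)$ from its value for $\xi_0$, uniformly on the square. Since the frames are symplectic,
\[
\int\sigma_\xi^*\omega=\int\sigma^*\omega_0+O(\varepsilon).
\]
For $\xi_0$ we have $Y(s,1)=0$. So the fourth side of $\sigma_\xi$ is a loop at $m_0$ of length $O(\varepsilon)$, in any fixed metric. It bounds a cone in a coordinate ball, of symplectic area $O(\varepsilon^2)$. Together with this cone, $\sigma_\xi$ forms a sphere homotopic to $\sigma$. This proves \eqref{lip}.

For $k\in\mathbb N$, let $\mathcal S_k$ be the set of $\xi_0$ for which \eqref{lip} holds with $C=k$ on the ball of radius $1/k$. These sets cover $\mathcal S$, and each is a countable union of sets of diameter less than $1/k$. On each of the latter, $[\omega]$ is a $k$-Lipschitz function of $j(\xi)\in\R^{d_n}$. With Theorem \ref{main}, this gives the bound on the dimension.

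Finally, the blow-up of $\mathbb{CP}^n$ at $d_n$ points is simply connected, with $b_2=d_n+1$. Its symplectic classes form a nonempty open subset of $H^2$, so almost all of them lie outside the set just considered.
\end{proof}

\section{Conclusion}

The central variational principle, the central equation and the polygonal law of composition do not require a symmetric space. The principle holds precisely for the symplectic connections satisfying \eqref{C1} and \eqref{C2}, and its validity for short chords already implies its validity for all chords. The central equation is then determined by the curvature at the center alone.

We have characterized these connections, but we have not classified them. In particular, we do not know whether a closed simply connected example must be symmetric, or whether there is a closed example in dimension four which is not locally symmetric.

\section*{Appendix}

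\noindent{\it Proof of Lemma \ref{linear}:} Since $A'X=0$, we have $K(X,X,X;X,z)=0$. Its full polarization is \eqref{K0}.

By \eqref{skew}, $\omega(\nabla_vW,z)=2K(X,X,X;v,z)$. Applying $\partial_u$ and using \eqref{T}, we obtain
\[
\omega((\nabla_vT)u,z)=2[u|v,z],\qquad\text{and hence}\qquad\omega((\nabla_vT^*)u,z)=-2[z|u,v].
\]
As $8A=3T^*-T$ and $8B=3T-T^*$, this gives \eqref{DA} and \eqref{DB}. Adding these two and using \eqref{T}, we find
\[
N(v;y,z,X,X)=\tfrac12\big([y|v,z]-[z|v,y]\big),
\]
whose polarization in $X$ is \eqref{NK}.

For \eqref{NX}, apply \eqref{K0} to the four vectors $X,X,v,z$, with $u$ in the last place. This gives
\[
K(X,v,z;X,u)=-\tfrac16\big([v|u,z]+[z|u,v]\big).
\]
Next apply \eqref{K0} to $u,v,z,X$, with $X$ in the last place, and use the previous formula three times:
\[
K(u,v,z;X,X)=\tfrac13\big([u|v,z]+[v|u,z]+[z|u,v]\big).
\]
By \eqref{NK}, $N(X;u,X,v,z)=\tfrac32\big(K(u,v,z;X,X)-K(X,v,z;X,u)\big)$. Substituting the last two formulas gives \eqref{NX}. \hfill$\square$

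\end{document}
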